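\documentclass[a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{thm}{Theorem}
\newenvironment{bew}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\oG}{\ov{G}}
\newcommand{\oH}{\ov{H}}
\newcommand{\oL}{\ov{\Lambda}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Sz}{{\rm Sz}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\bS}{{\bf S}}

\title{A shorter proof of the structure theorem\\ for finite Bruck loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
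\maketitle

\begin{abstract}
Baumeister and Stein showed that a finite Bruck loop is the direct product of a loop of odd order and a loop of $2$-power exponent. Modulo its largest normal $2$-subgroup, the enveloping group of the second factor is a direct product of groups $\PGL_2(q)$, where $q=9$ or $q\ge5$ is a Fermat prime. Their proof completes a series of papers. We prove the theorem by a single induction, which uses neither those papers nor Aschbacher's classification of the minimal non-soluble loops.
\end{abstract}

\section{Introduction}

All loops and groups in this paper are finite. A loop $(X,\circ)$ is a {\em Bruck loop} if it satisfies
\[ ((x\circ y)\circ z)\circ y=x\circ((y\circ z)\circ y)\quad\mbox{and}\quad (x\circ y)^{-1}=x^{-1}\circ y^{-1}. \]
Let $K$ be the set of right translations of $X$. The permutation group $G=\la K\ra$ is the {\em enveloping group} of $X$. If $H$ is the stabiliser of $1$, then $(G,H,K)$ is the {\em Baer envelope} of $X$.

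Bruck loops of odd order are soluble by the work of Glauberman \cite{Gl}. Aschbacher, Kinyon and Phillips \cite{AKP} decomposed every Bruck loop as a central product of a loop of odd order and a loop generated by $2$-elements. Building on \cite{A}, they also showed that minimal non-soluble Bruck loops come from the groups $\PGL_2(q)$ with $q-1$ a power of $2$. Examples with $q=5$ were found in \cite{Nag} and \cite{BS1}. The general structure was then determined by Baumeister and Stein \cite[Theorem 1]{BS2}.

Let $\cQ$ consist of $9$ and the Fermat primes $q\ge5$. For $q\in\cQ$ let $\cC(q)$ be the set of involutions in $\PGL_2(q)\setminus\PSL_2(q)$.

\begin{thm}\label{main}
Let $X$ be a finite Bruck loop.
\begin{itemize}
\item[(a)] $X=Y\times Z$, where $Y$ has odd order and $Z$ has $2$-power exponent.
\item[(b)] The enveloping group $G$ of $X$ satisfies $G=O(G)\times O^{2'}(G)$.
\item[(c)] Let $(G,H,K)$ be any loop envelope of $Z$ in which $K$ is an $H$-invariant twisted subgroup consisting of $2$-elements. Put $\oG=G/O_2(G)$. Then
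\begin{itemize}
\item[(1)] $\oG=D_1\times\cdots\times D_e$ with $e\ge0$, $D_i\cong\PGL_2(q_i)$ and $q_i\in\cQ$,
\item[(2)] $\oH=B_1\times\cdots\times B_e$, where $B_i$ is a Borel subgroup of $D_i$,
\item[(3)] $F^\ast(G)=O_2(G)$,
\item[(4)] $\ov K=(\{1\}\cup\cC(q_1))\times\cdots\times(\{1\}\cup\cC(q_e))$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{rem}
In \cite{BS2} part (4) describes $\ov K$ as the set of involutions outside $\oG'$. Apart from the identity, this agrees with (4) for $e\le1$. For $e\ge2$ it has to be read factor by factor, as \cite[Lemma 4.2(2)]{BS2} already shows.
\end{rem}

The original proof has three earlier stages. Baumeister, Stein and Stroth \cite{BSS} reduce the problem to simple groups, using the results of \cite{A}. Baumeister and Stein \cite{BS3} study the commuting graphs of the simple groups. Stein \cite{S} then treats these groups by means of the graphs and of their maximal subgroups. We quote no result from \cite{A,BSS,BS3,S,BS2}. From loop theory we need only Lemma~\ref{akp}. The proof still uses the classification of the finite simple groups, through the standard facts listed in Section~3.

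Several of our tools are known, and we reprove them. Lemmas~\ref{tau} and \ref{basic} and the congruence behind Lemma~\ref{sylow}(1) are in substance due to Heiss, Aschbacher and Aschbacher--Kinyon--Phillips; see \cite[3.2, 3.3, 5.2--5.5]{AKP} and \cite[Sections 2, 3]{BSS}. Applying induction to centralisers of elements of odd order is the method of \cite{A,BSS,S}. In particular Lemma~\ref{sylow}(2), the use of $p$-cycles and parabolic subgroups in 4.4, and the special role of $q=2,4$ in 4.5 have counterparts in \cite{S}. The use of the Schur multiplier comes from \cite{BS2}.

The main saving is due to Proposition~\ref{over}. It shows at the outset, by a short argument with blocks of imprimitivity, that $O_2(G)$ belongs to a subloop. In \cite{BS2} this is deduced from the finished classification. With it the congruence holds without any side condition, and it quickly settles the sporadic groups and the groups of odd characteristic. In characteristic $2$, Lemmas~\ref{inv} and \ref{invert} take the place of the commuting graphs.

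Section~2 translates the problem into one about sets of involutions, and Section~3 states the results we quote. Section~4 contains the induction. Theorem~\ref{main} is deduced in Section~5.

\section{Definitions and Notation}

A {\em loop envelope} is a triple $(G,H,K)$ such that $H\le G=\la K\ra$, $1\in K$, and $K$ is a right transversal to every conjugate of $H$. Its loop is the set $K$, multiplied by the rule $Hxy=H(x\circ y)$. The set $K$ is a {\em twisted subgroup} if $x^{-1},xyx\in K$ for all $x,y\in K$. It then contains all powers of its elements. A {\em Bruck envelope} is an envelope of a Bruck loop in which $K$ is an $H$-invariant twisted subgroup.

\begin{lemma}\label{tau}
Let $(G,H,K)$ be a Bruck envelope. Then $hk\mapsto hk^{-1}$ is an automorphism of $G$. Let $G^+=G\la\tau\ra$ be the semidirect product with an involution $\tau$ inducing it. Then $\Lambda=\tau K$ is a normal set of involutions which generates $G^+$ and is a transversal to $H^+=H\la\tau\ra$. If $K$ consists of $2$-elements, then $\tau\in O_2(G^+)$.
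\end{lemma}

\begin{bew}
Let $k_1k_2=hk_3$ with $k_i\in K$ and $h\in H$. The second Bruck identity gives $k_1^{-1}k_2^{-1}=h'k_3^{-1}$ with $h'\in H$. Now $hh'^{-1}=k_1k_2k_3^{-2}k_2k_1\in K\cap H$, so $h=h'$. As $H$ normalises $K$, the map is an automorphism. The set $\Lambda$ is invariant under $H^+$, and $(\tau k)^{k_1}=\tau k_1kk_1$, so it is normal. Finally $\tau\tau^{hk}=k^2$, and the Baer--Suzuki theorem gives the last claim.
\end{bew}

An {\em involution folder} is a triple $(G,H,\Lambda)$ with $H\le G$ such that
\begin{itemize}
\item $\Lambda$ is a normal subset of $G$, and $\lambda^2=1$ for all $\lambda\in\Lambda$,
\item $\Lambda$ is a right transversal to $H$,
\item the unique element $\tau$ of $\Lambda\cap H$ lies in $O_2(G)$.
\end{itemize}
Let $\Omega$ be the set of right cosets of $H$, and let $\omega$ be the point $H$. For any $x,y\in\Omega$ exactly one element of $\Lambda$ maps $x$ to $y$, and it also maps $y$ to $x$. We put $N=O_2(G)$ and use bars for images in $G/N$.

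A subgroup $U\le G$ is {\em closed} if $U=(U\cap H)(U\cap\Lambda)$. Then $(U,U\cap H,U\cap\Lambda)$ is again an involution folder. Moreover $W(U):=\la U\cap\Lambda\ra$ is closed, normal in $U$, and transitive on $\omega^U$.

A quasisimple subgroup $L$ of $\oG$ is called {\em linear} if $L/Z(L)\cong\PSL_2(q)$ with $q\in\cQ$, and $\oH$ contains a Sylow $p$-subgroup of $L$ for the prime $p$ dividing $q$.

\section{Previous results}

\begin{lemma}\label{akp} \cite[5.1, Theorem 2, 6.1]{AKP}
The Baer envelope $(G,H,K)$ of a Bruck loop is a Bruck envelope. Let $K_1$ be the set of elements of odd order in $K$, and $K_2$ the set of $2$-elements in $K$. Then $\la K_1\ra$ has odd order and centralises $\la K_2\ra$.
\end{lemma}

The next lemma follows from Dickson's list of subgroups \cite[II.8]{Hup} and from $\Alt_6\cong\PSL_2(9)$.

\begin{lemma}\label{pgl}
Let $q\in\cQ$ be a power of the prime $p$, and let $D=\PGL_2(q)$.
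\begin{itemize}
\item[(1)] $\cC(q)$ is a single class under $D'$. It contains two distinct commuting elements and meets no Borel subgroup. Every other involution in $\Aut(D')$ inverts an element of order $p$ in $D'$.
\item[(2)] A Borel subgroup of $D$ is self-normalising and normalises no non-trivial $2$-subgroup. A proper subgroup of $D'$ which contains a Sylow $p$-subgroup normalises it.
\item[(3)] A Sylow $2$-subgroup of $D$ has orbits of lengths $2$ and $q-1$ on the projective line. If $Y\le D$ contains it properly, then $Y=D$, or $q=5$ and $Y\cong\Sym_4$. In both cases $O_2(Y)\le D'$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{schur}
Let $E$ be generated by $2$-elements, and let $V\le Z(E)$ have odd order. If $E/V$ is a direct product of groups $\PGL_2(q_i)$ with $q_i\in\cQ$, then $V=1$.
\end{lemma}

\begin{bew}
We have $V\le E'$, so it suffices that the Schur multiplier of $E/V$ is a $2$-group. As $\PGL_2(q_i)$ has abelianisation of order $2$, we may consider one factor at a time. Its Sylow subgroups of odd order are cyclic, except for the group $3^2$ in $\PGL_2(9)$. On that group the Borel subgroup induces an element of determinant $-1$, so it contributes nothing either.
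\end{bew}

We now list what is needed about a non-abelian simple group $S$. Its outer automorphism group is soluble. An automorphism of prime order not dividing $|S|$ is a field automorphism, so its centraliser in $S$ is not a $2$-group \cite[7.1.2]{GLS}. If $3\nmid|S|$, then $S$ is a Suzuki group.

\begin{lemma}\label{lie} \cite[2.6.5, 3.1.3, 3.1.4, 4.5.1, 4.9.1]{GLS}
Let $S$ be of Lie type in characteristic $p$.
\begin{itemize}
\item[(1)] A subgroup of $\Aut(S)$ which normalises a non-trivial $p$-subgroup of $S$ normalises a proper parabolic subgroup.
\item[(2)] If $p$ is odd and $P$ is a proper parabolic subgroup, then $C_{\Aut(S)}(O_p(P))\le O_p(P)$.
\item[(3)] Let $p$ be odd and $S$ of Lie rank $1$. Then an involution $\lambda\in\Aut(S)$ centralises an element of order $p$ in $S$, unless $S=\PSL_2(q)$ and $\lambda\in\PGL_2(q)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{even}
Let $S=O^{2'}(\bS^F)$ be simple and defined over ${\rm GF}(q)$, where $\bS$ is an adjoint simple algebraic group in characteristic $2$.
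\begin{itemize}
\item[(1)] \cite[4.2.2]{GLS} Suppose that $S$ is not a Suzuki or Ree group, and let $h\in S$ have odd prime order. Then $C_\bS(h)^\circ$ is reductive of maximal rank and has odd index in $C_\bS(h)$. Moreover $O_2(C_S(h))=1$, and $O^{2'}(C_S(h))$ is a central product of groups of Lie type over extensions of ${\rm GF}(q)$, one for each $F$-orbit on the simple factors of $C_\bS(h)^\circ$.
\item[(2)] \cite{AS} If $S$ has an involution whose centraliser is a $2$-group, then $S$ is $\PSL_2(q)$, $\PSL_3(2)$, $\PSL_3(4)$, $\Sp_4(q)$ or $\Sz(q)$.
\item[(3)] \cite{AS}, \cite[4.9.1]{GLS} No involution of $\Aut(S)$ centralises a Sylow $r$-subgroup of $S$ in the following cases:
\begin{itemize}
\item $S=\Sz(q)$, ${}^2F_4(q)$ or $\Sp_4(q)$, where $q=2^{2m+1}\ge8$ and $r\mid q-1$;
\item $S=\Sp_4(q)$, where $q$ is a square and $r\mid q+1$;
\item $S=\Omega_8^+(2)$ and $r=3$.
\end{itemize}
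\item[(4)] \cite{Kon} If the prime graph of $S$ has at least four components, then $S$ is $\PSL_3(4)$, $\Sz(q)$, ${}^2E_6(2)$ or $E_8(q)$.
\end{itemize}
\end{lemma}

The last lemma is read off from the centraliser orders in \cite{ATLAS} and the lists of maximal subgroups in \cite{ATLAS,Wil,DLP}.

\begin{lemma}\label{spor}
Let $S$ be a sporadic group or the Tits group. Define a pair of primes $\Pi$ by
\[\begin{array}{c|ccccc}
S& J_2,\ McL,\ {}^2F_4(2)' & J_1 & J_4 & HS & He\\ \hline
\Pi& \{3,5\} & \{7,19\} & \{37,43\} & \{5,11\} & \{7,17\}
\end{array}\]
and for the other groups let $\Pi$ consist of $3$ and the largest prime divisor of $|S|$. For $r\in\Pi$, no involution of $\Aut(S)$ centralises a Sylow $r$-subgroup of $S$. The only maximal subgroups of index prime to both members of $\Pi$ are the subgroups $\Omega_7(3)$ of $Fi_{22}$.
\end{lemma}

\section{Bruck loops of 2-power exponent}

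In this section we prove the following group theoretic form of Theorem~\ref{main}(c).

\begin{thm}\label{folder}
Let $(G,H,\Lambda)$ be an involution folder with $G=\la\Lambda\ra$. Then $\oG=\prod_{i=1}^e D_i$ with $D_i\cong\PGL_2(q_i)$ and $q_i\in\cQ$. Moreover $\oH=\prod_i B_i$ for Borel subgroups $B_i$ of $D_i$, and $\oL=\prod_i(\{1\}\cup\cC(q_i))$.
\end{thm}

\subsection{Elementary properties}

\begin{lemma}\label{basic}
Let $(G,H,\Lambda)$ be an involution folder.
\begin{itemize}
\item[(1)] Every overgroup of $H$ is closed. For $A\le H$ the groups $C_G(A)$ and $N_G(A)$ are closed, and both meet $\Lambda$ in $C_\Lambda(A)$.
\item[(2)] Elements of $\oH$ of odd prime power order which are conjugate in $\oG$ are conjugate in $\oH$.
\item[(3)] No element of $\oL$ inverts a non-trivial element of odd order in a conjugate of $\oH$.
\item[(4)] If $\lambda\in\oL$ normalises $Y\le\oH$, then $\lambda\in O_2(Y\la\lambda\ra)$.
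\item[(5)] If $H\le M<G$, then $|G:M|$ is even.
\end{itemize}
\end{lemma}

\begin{bew}
(1) The first claim is clear. If $A$ fixes $x\in\Omega$, then by uniqueness it centralises the element of $\Lambda$ which maps $\omega$ to $x$. Apply this to $x=\omega^g$ with $g\in N_G(A)$.

(2) Suppose $u,u^g\in H$. By the same argument, some $\lambda\in C_\Lambda(u)$ maps $\omega$ to $\omega^{g^{-1}}$. Then $\lambda g\in H$ and $u^g=u^{\lambda g}$. For odd $r$, every $r$-element of $HN$ is $N$-conjugate into $H$, so the statement passes to $\oG$.

(3) Otherwise some $\ov\lambda$ inverts an element $\ov h\in\oH$ of odd prime order $r$. The $r$-part $u$ of $\lambda\lambda^h$ is non-trivial, lies in $HN$ and is inverted by $\lambda$. It fixes some $x\in\Omega$. So $\lambda$ and $\lambda^u=u^{-2}\lambda$ are distinct but agree on $x$, a contradiction.

(4) By (3) each $\lambda\lambda^y$ with $y\in Y$ is a $2$-element. Apply the Baer--Suzuki theorem.

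(5) Each point stabiliser of the action on the cosets of $M$ contains $|M:H|$ elements of $\Lambda$. Hence the elements of $\Lambda$ have on average exactly one fixed point in this action. If $|G:M|$ is odd, then each of them has a fixed point, and $\tau\in N$ fixes all points. So $M=G$.
\end{bew}

\subsection{Subloops of a minimal counterexample}

For the rest of this section $(G,H,\Lambda)$ is a counterexample to Theorem~\ref{folder} with $|G|$ minimal. Then $G$ is not a $2$-group. By \ref{basic}(5), applied to a Sylow $2$-subgroup, $H$ is not a $2$-group either.

Let $U$ be closed and $W=W(U)\ne G$. Then Theorem~\ref{folder} describes $W/O_2(W)$. With the corresponding $q_i$ we have
\begin{equation}\label{index}
|U:U\cap H|=2^a\prod_i(q_i+1).
\end{equation}
In particular this index is a power of $2$ only if $W$ is a $2$-group.

\begin{lemma}\label{local}
Let $U$ be closed and $W=W(U)\neq G$.
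\begin{itemize}
\item[(1)] $O^2(C_{\ov U}(\ov W))\le\oH$. In particular $O(\ov U)\le\oH$.
\item[(2)] Every component of $\ov U$ lies in $\oH$ or is linear.
\item[(3)] A normal subgroup of $\ov U$ which meets $\oH$ in a $2$-group is a $2$-group.
\end{itemize}
\end{lemma}

\begin{bew}
Put $R=O_2(W)$. The group $W/R$ permutes the $R$-orbits on $\omega^U$ transitively, and the stabiliser $\prod B_i$ is self-normalising. Let $g\in U$ have odd prime power order and centralise $W/R$. Then $g$ fixes every $R$-orbit, and hence a point of $\omega^R$. Thus $\ov g$ is $\ov R$-conjugate into $\oH$. If $\ov g$ centralises $\ov W$, then $\ov g\in\oH$. This proves (1), as $O(\ov W)=1$.

Let $p_i$ be the prime dividing $q_i$. Then $H\cap W$ has a $p_i$-subgroup $P_i$ which maps onto a Sylow $p_i$-subgroup of $D_i'$. A component $L$ of $\ov U$ either centralises $\ov W$, and then (1) applies, or lies in $\ov W$. In the second case $L$ maps onto some $D_i'$, and $\ov P_i\le O^2(L\ov R)=L$. This gives (2).

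Let $Y$ be as in (3). If the image of $Y\cap\ov W$ in $W/R$ is non-trivial, it contains some $D_i'$. Then $\ov P_i\le Y$, a contradiction. So $Y$ centralises $W/R$. By the first paragraph, every element of odd prime order in $Y$ is conjugate into $Y\cap\oH$. So there is no such element.
\end{bew}

\begin{prop}\label{over}
Let $HN\le M_0<G$, and suppose that $|M_0:H|$ is a power of $2$. Then $M_0\cap\Lambda\subseteq N$, and so $M_0=HN$.
\end{prop}

\begin{bew}
Let $M\ge M_0$ be a maximal subgroup of $G$. Put $W=W(M)$ and write $W/O_2(W)=\prod D_i$. The $2$-group $W(M_0)$ is normalised by $H$, so it lies in $O_2(W)$ by \ref{pgl}(2). It therefore suffices to show that
\[ R:=N\la\Lambda\cap O_2(W)\ra \]
equals $N$. Assume not. Then $M=N_G(R)$. Let $P$ be a Sylow $2$-subgroup of $M$. By \ref{basic}(5) there is $g\in N_G(P)\setminus M$. Thus $R\ne R^g\le P\le J$, where $J:=M\cap M^g$.

The group $J$ is the stabiliser of the two blocks $\Delta=\omega^M$ and $\Delta^g$. Fix $y\in\Delta^g$. For $x\in\Delta$ let $\lambda_x\in\Lambda$ map $x$ to $y$. Each $\lambda_x$ interchanges the two blocks. So $\lambda_x\lambda_{x'}$ lies in $J$, and it maps $x$ to $x'$. Hence {\em $J$ is transitive on $\Delta$}. Consequently $J$ is transitive on the $O_2(W)$-orbits in $\Delta$. We identify these with the conjugates of $\prod B_i$, that is, with the points of a product of projective lines.

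Let $J_i$ be the projection of $J\cap W$ to $D_i$. It contains a Sylow $2$-subgroup of $D_i$. Consider the points whose $i$-th coordinate lies in the $J_i$-orbit of length $2$, for every $i$ such that $J_i$ is a $2$-group. They form a non-empty $J$-invariant set, which must be the whole product. So no $J_i$ is a $2$-group, and $O_2(J_i)\le D_i'$ by \ref{pgl}(3).

Now let $\lambda\in\Lambda\cap R^g$. Then $\lambda\in W$. As $R^g$ is normal in $J$, the projection of $\lambda$ to $D_i$ lies in $O_2(J_i)\le D_i'$. By induction it also lies in $\{1\}\cup\cC(q_i)$, so it is trivial. Therefore $\lambda\in\Lambda\cap O_2(W)$. It follows that $R^g\le R$, a contradiction.
\end{bew}

Let $A\le\oH$ have odd order, and lift it to a subgroup $\tilde A\le H$ of the same order. By coprime action, $C_G(\tilde A)$ and $N_G(\tilde A)$ map onto $C_{\oG}(A)$ and $N_{\oG}(A)$. Let $W_A$ be the image of $\la C_\Lambda(\tilde A)\ra$ in $\oG$, and write $W_h$ if $A=\la h\ra$. Then
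\[ W_A\le C_{\oG}(A)\quad\mbox{and}\quad N_{\oG}(A)=W_AN_{\oH}(A). \]
If $\tilde A$ is not central in $G$, then Lemma~\ref{local} applies to $C_{\oG}(A)$ and $N_{\oG}(A)$.

\subsection{Reduction to an almost simple group}

Put $Z=O(\oG)$. By \ref{basic}(5), applied to the preimage of $Z\oH$, we have $Z\le\oH$. Let $C$ be the core of $\oH$ in $\oG$. By \ref{basic}(4), $[C,\lambda]\le O_2(C)=1$ for all $\lambda\in\oL$. Hence $C=Z=Z(\oG)$.

\begin{lemma}\label{assemble}
Some component of $\oG$ is neither linear nor contained in $\oH$.
\end{lemma}

\begin{bew}
Assume not. Suppose that $\lambda\in\oL$ moves a component $L$. For a suitable odd prime $p$ dividing $|L/Z(L)|$, the group $\oH$ contains a Sylow $p$-subgroup of $LL^\lambda$. If $u\in L\setminus Z(L)$ is a $p$-element, then $\lambda$ inverts $u^{-1}u^\lambda\neq1$, against \ref{basic}(3). So all components $L_1,\dots,L_e$ are normal in $\oG$. None of them lies in $\oH$, as $C=Z$. So they are all linear.

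By \ref{basic}(3) and \ref{pgl}(1), each $\lambda\in\oL$ induces on $L_i/Z(L_i)$ an element of $\{1\}\cup\cC(q_i)$. As $F^\ast(\oG)=ZL_1\cdots L_e$, we obtain
\[ \prod_i\PSL_2(q_i)\le\oG/Z\le\prod_i\PGL_2(q_i). \]
By \ref{pgl}(2), $\oH/Z$ lies in a product $B$ of Borel subgroups. The preimage of $B$ in $G$ is closed, and by \ref{pgl}(1) its elements in $\Lambda$ map to $1$. Hence $\oH/Z=B\cap\oG/Z$.

So $\oL$ is transitive on the product of the projective lines. Given $I\subseteq\{1,\dots,e\}$, some $\lambda\in\oL$ moves exactly those coordinates of the base point which belong to $I$. Its $i$-th component lies in $\cC(q_i)$ for $i\in I$, and is trivial otherwise. By conjugation, the image of $\oL$ is all of $\prod(\{1\}\cup\cC(q_i))$. Thus $\oG/Z=\prod\PGL_2(q_i)$, and $Z=1$ by Lemma~\ref{schur}. So $G$ is not a counterexample.
\end{bew}

\begin{prop}\label{simple}
$S:=F^\ast(\oG)$ is simple and not linear, and $\oG=S\oH$. The group $H_0:=S\cap\oH$ is proper in $S$ and is not a $2$-group.
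\end{prop}

\begin{bew}
Suppose $Z\ne1$, and lift $Z$ to $\tilde Z\le H$. If $\tilde Z$ is not central in $G$, then \ref{local}(2) applies to $N_{\oG}(Z)=\oG$. If it is central, then Theorem~\ref{folder} holds for $G/\tilde Z$, and so all components of $\oG$ are linear. Both contradict Lemma~\ref{assemble}. So $Z=1$.

We show that every component $L$ contains a non-trivial element of odd order from $\oH$. Let $E=\la L^{\oG}\ra$. If $E\oH\ne\oG$, this follows from \ref{local}(2). So let $E\oH=\oG$.

Assume first that $E\cap\oH$ is a $2$-group. Choose $h\in\oH$ of odd prime order $r$. By \ref{local}(3), $C_E(h)$ is a $2$-group. In particular $r\nmid|E|$. If $h$ moves $L$, then $C_E(h)$ contains a copy of $L$. Otherwise $h$ induces the identity or a field automorphism on $L$. In each case $C_E(h)$ is not a $2$-group, a contradiction.

So $E\cap\oH$ contains an element $h$ of odd prime order. Its projections to the simple factors of $E$ lie in $O(C_E(h))$, and hence in $\oH$ by \ref{local}(1). As $\oH$ permutes these factors transitively, the claim follows.

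If $\oG$ has more than one component, then each is a component of $C_{\oG}(h)$ for some $h\in\oH$ of odd prime order. This contradicts \ref{local}(2) and \ref{assemble}. So $S$ is simple, and $H_0$ is not a $2$-group. The remaining statements follow from the same two lemmas.
\end{bew}

By Proposition~\ref{over} we now have $\Lambda\cap HN\subseteq N$. Therefore
\begin{equation}\label{fpf}
\mbox{no involution in $\oL$ lies in a conjugate of $\oH$.}
\end{equation}

\begin{lemma}\label{sylow}
Let $r$ be an odd prime. Then $H_0$ contains a Sylow $r$-subgroup of $S$ in each of the following cases.
\begin{itemize}
\item[(1)] No involution in $\oL$ centralises a Sylow $r$-subgroup of $S$.
\item[(2)] $r$ divides $|H_0|$, and $W_h$ is a $2$-group for all $h\in H_0$ of order $r$. For $r=5$ it suffices that these $W_h$ have no non-abelian composition factor other than $\Alt_5$.
\end{itemize}
\end{lemma}

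\begin{bew}
(1) A Sylow $r$-subgroup of $G$ acts on $\Lambda\setminus N$ without fixed points. We have $|\Lambda\cap N|=|HN:H|$, a power of $2$, and
\[ |\Lambda\setminus N|=|HN:H|\,(|S:H_0|-1). \]
So $|S:H_0|\equiv1 \pmod r$.

(2) Let $Q$ be a Sylow $r$-subgroup of $H_0$. Then $W_Q\le W_h$ for $h\in Q$ of order $r$. By (\ref{index}), $r$ does not divide $|N_{\oG}(Q):N_{\oH}(Q)|$. So $Q$ is a Sylow subgroup of $N_S(Q)$, and hence of $S$.
\end{bew}

\begin{lemma}\label{inv}
Suppose that $H_0$ has cyclic Sylow $2$-subgroups, and that $z\in H_0$ is an involution for which $C_{H_0}(z)$ is a $2$-group. Then $C_S(z)$ is a $2$-group.
\end{lemma}

\begin{bew}
Let $U$ be the preimage of $C_{\oG}(z)$. Let $u\in U$, and write $u=h\lambda$ with $h\in H$ and $\lambda\in\Lambda$. Then $\ov\lambda$ normalises $Y=H_0\cap H_0^{\ov\lambda}=H_0\cap H_0^{\ov u}$, and $z\in Y$. By \ref{basic}(4), $\la z,\ov\lambda\ra$ is a $2$-group. Its intersection with $Y$ is cyclic, so $\ov\lambda$ centralises $z$. Thus $U$ is closed, and \ref{local}(3) applies to $C_S(z)$.
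\end{bew}

\subsection{Odd characteristic, alternating and sporadic groups}

\begin{lemma}
$S$ is not of Lie type in odd characteristic.
\end{lemma}

\begin{bew}
Suppose it is, and let $p$ be the characteristic. We leave ${}^2G_2(3)'\cong\PSL_2(8)$ to 4.5. By \ref{lie}(2) and \ref{sylow}(1), $H_0$ contains a Sylow $p$-subgroup $Q$ of $S$. Let $P\ge Q$ be a proper parabolic subgroup. Then $W_{O_p(P)}=1$ by \ref{lie}(2), so $P\le H_0$. As $H_0\neq S$, the Lie rank is $1$ and $H_0=N_S(Q)$.

Let $1\ne\lambda\in\oL$. By (\ref{fpf}) it normalises no Sylow $p$-subgroup of $S$. Distinct Sylow $p$-subgroups meet trivially, so $\lambda$ centralises no element of order $p$. By \ref{lie}(3), $S=\PSL_2(q)$ and $\lambda\in\PGL_2(q)$. Now $\lambda$ interchanges two points of the projective line and inverts their stabiliser in $S$, which has order $(q-1)/2$. By \ref{basic}(3), $q-1$ is a power of $2$. So $q\in\cQ$ and $S$ is linear, a contradiction.
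\end{bew}

\begin{lemma}
$S$ is not an alternating group.
\end{lemma}

\begin{bew}
Suppose $S=\Alt_n$. Then $n\ge7$ by the previous lemma. If $h\in H_0$ has odd prime order, then its cycles lie in $O(C_{\oG}(h))$, and so in $H_0$.

Suppose that $H_0$ contains a $3$-cycle $c$. An involution which fixes a letter inverts a $3$-cycle. So the involutions in $\oL$ fix no letter. Then $W_c=1$, so $C_S(c)\le H_0$. Thus $H_0$ contains a product of two disjoint $3$-cycles. But every involution without fixed letters inverts such a product. Hence $3\nmid|H_0|$. By \ref{sylow}(1) some involution centralises a Sylow $3$-subgroup of $S$, which forces $n\equiv2\pmod3$.

Let $p$ be the least odd prime dividing $|H_0|$, and let $c\in H_0$ be a $p$-cycle. As $N_{\oG}(\la c\ra)=W_cN_{\oH}(\la c\ra)$, each odd prime divisor of $p-1$ divides $|H_0|$. So $p$ is a Fermat prime, and $p\equiv2\pmod 3$. Apply \ref{local}(2) and (3) to the normal subgroup $\Alt_{n-p}$ of $C_{\oG}(c)$. As $3\nmid|H_0|$, either $n-p\le2$, or $n-p=5$ and $5$ divides $|H_0|$. In the second case $p=5$ and $n=10$. The congruences leave only $n=p\ge17$.

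Now $H_0$ is a transitive $\{2,p\}$-group of degree $p$. It is soluble, so it normalises $\la c\ra$. Since $W_c=1$, it is the Frobenius group $N_S(\la c\ra)$ of order $p(p-1)/2$. Its involutions are products of at least $8$ transpositions, and so centralise elements of order $3$ in $S$. This contradicts Lemma~\ref{inv}.
\end{bew}

\begin{lemma}
$S$ is neither sporadic nor the Tits group.
\end{lemma}

\begin{bew}
Otherwise \ref{spor} and \ref{sylow}(1) give $S=Fi_{22}$ and $H_0\le\Omega_7(3)$, and $H_0$ contains a Sylow $3$-subgroup of $S$. So $H_0$ contains an element of order $3$ whose centraliser has a component $\PSU_4(3)$ \cite{ATLAS}. This component lies in $H_0$ by \ref{local}(2). But no proper parabolic subgroup of $\Omega_7(3)$ involves $\PSU_4(3)$, which contradicts \ref{lie}(1).
\end{bew}

\subsection{Characteristic 2}

By the classification, $S=O^{2'}(\bS^F)$ is now as in Lemma~\ref{even}. It is not isomorphic to a group treated in 4.4.

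\begin{lemma}\label{invert}
If $S$ is $\Sz(q)$, ${}^2F_4(q)$ or $\Sp_4(q)$ with $q=2^{2m+1}\ge8$, let $r$ be a prime divisor of $q-1$. Otherwise let $r=3$. Then every involution $\lambda\in\Aut(S)$ inverts an element of order $r$ in $S$.
\end{lemma}

\begin{bew}
It suffices to find such an element in a $\lambda$-invariant section, since then some $\lambda\lambda^g$ has order divisible by $r$. We begin with small rank. An inner involution of $\PSL_2(q)$ inverts elements of orders $q-1$ and $q+1$, and one of $\Sz(q)$ inverts an element of order $q-1$. A field involution of $\PSL_2(q_0^2)$ inverts elements of orders $q_0-1$ and $q_0+1$. Every involutory automorphism of $\PSL_3(q)$ or $\PSU_3(q)$ is conjugate to one acting non-trivially on a subgroup $\SL_2(q)$.

In general $\lambda$ normalises a Borel subgroup $B$, that is, it fixes a chamber of the building. Suppose that $\lambda$ preserves types. As the building is connected, $\lambda$ fixes some chamber and moves an adjacent one. So it acts non-trivially on the rank one section $\PSL_2(q^k)$, $\PSU_3(q)$ or $\Sz(q)$ of a parabolic subgroup. If $r\ne3$, then $\lambda$ is inner. In each case the first paragraph applies.

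If $\lambda$ interchanges two non-adjacent nodes of the diagram, it interchanges the factors of a section $\PSL_2(q)\times\PSL_2(q)$. It then inverts an element of order $3$. Apart from $\PSL_3(q)$, this leaves $\Sp_4(q)$ with $q=2^{2m+1}$. There $\lambda$ interchanges the kernels of the two simple roots on $B/O_2(B)$. So it acts non-trivially on the Sylow $r$-subgroup of this abelian group.
\end{bew}

By \ref{basic}(3), \ref{sylow}(1) and \ref{even}(3), the three families with $r\neq3$ cannot occur, and neither can $\Omega_8^+(2)$. For the remaining groups we have:
\begin{equation}\label{three}
\mbox{some element of order $3$ in $S$ is not conjugate into $H_0$.}
\end{equation}

\begin{lemma}\label{nocomp}
If $h\in H_0$ has odd prime order, then $W_h$ is a $2$-group and $O^2(C_S(h))\le H_0$.
\end{lemma}

\begin{bew}
By \ref{even}(1), $O_2(W_h)\cap S=1$. So if $W_h$ is a $2$-group, it centralises $C_S(h)$, and \ref{local}(1) gives the second claim.

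Suppose that $W_h$ is not a $2$-group. As $\oG/S$ is soluble, $W_h^\infty$ is a direct product of components of $C_S(h)$. Let $L\cong\PSL_2(q_1)$ be one of them, where $q_1\in\cQ$. By \ref{even}(1), $L$ is $\SL_2(4)\cong\Alt_5$ or $\Sp_4(2)'\cong\Alt_6$, and $q\in\{2,4\}$. By induction some $\lambda\in\oL\cap W_h$ induces an element of $\cC(q_1)$ on $L$. Involutions in $C_{\bS^F}(h)$ lie in $C_\bS(h)^\circ$, so they induce only elements of $\SL_2(4)$ or $\Sp_4(2)$. Hence $\lambda$ is not an inner-diagonal automorphism of $S$.

If $L\cong\Alt_6$, then $3$ divides $|H_0|$ by \ref{local}(2). If $L\cong\Alt_5$, then $L\cap H_0$ contains an element $t$ of order $5$, and $\lambda$ inverts an element $s\in L$ of order $3$. By \ref{basic}(3), $s$ is not conjugate into $H_0$.

\medskip\noindent
{\em Case $q=4$.} For every choice of $h$, only $L\cong\Alt_5$ is possible. So $H_0$ contains a Sylow $5$-subgroup of $S$ by \ref{sylow}(2). The group $L$ comes from a simple factor ${\bf L}$ of type $A_1$ of $C_\bS(h)^\circ$. Algebraic automorphisms of ${\bf L}$ are inner. So $\lambda$ is a field or graph-field automorphism, induced by an endomorphism $\sigma$ of $\bS$ with $\sigma^2=F$.

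We claim that $h$ does not have order $5$. Otherwise take a $\sigma$-stable maximal torus containing $h$. On its character group $\sigma$ acts as $2\varphi$, with $\varphi$ of finite order, and $5$ divides $\det(2\varphi-1)$. So $\varphi$ has an eigenvalue of order $4\cdot5^k$, and then $5$ also divides $\det(2\varphi+1)$. Thus $\sigma$ inverts an element of order $5$. This element is fixed by $F$, and it lies in $S$ because $|\bS^F:S|$ divides $3$. This contradicts \ref{basic}(3). Hence the lemma holds for elements of order $5$.

Now $\bS$ is not of type $A_1$ or $A_2$. Indeed, $\lambda$ rules out $\PSU_3(4)$, and in $\PSL_3(4)$ the centralisers of elements of odd prime order are abelian. So ${\bf L}$ centralises a non-trivial $F$-stable semisimple subgroup, generated by root subgroups. Therefore $L$ centralises an element $t'\in S$ of order $5$. Then $s\in O^2(C_S(t'))$ is conjugate into $H_0$, a contradiction.

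\medskip\noindent
{\em Case $q=2$.} As $\lambda$ is an outer involution, $S$ is one of the following groups.

$S=\PSU_n(2)$. The components of $C_S(h)$ are of type ${\rm SU}_k(2^j)$ with $j$ odd, or $\SL_k(4^j)$ with $j\ge2$. None of them can be $L$.

$S=\SL_n(2)$. Here $L=\SL_2(4)$ acts on a $4$-dimensional subspace of the natural module and centralises a complement. So $C_S(t)=Z_{15}\times\SL_{n-4}(2)$. By \ref{local}(1), $H_0$ contains the elements of order $3$ in $Z_{15}$. These are conjugate to $s$, a contradiction.

$S=\Omega^\varepsilon_{2n}(2)$ with $n\ge4$ and $(n,\varepsilon)\neq(4,+)$. All roots have the same length, so $\Alt_6$ does not occur, and $H_0$ contains a Sylow $5$-subgroup of $S$. Let $V$ be the natural module, and take $t_0\in H_0$ of order $5$ with $\dim[V,t_0]=4$. Then $\Omega^{-\varepsilon}_{2n-4}(2)$ is normal in $C_S(t_0)$. It is either a non-linear component or $\Sym_3\times\Sym_3$. By \ref{local}(1) and (2), $H_0$ contains an element $s_0$ of order $3$ with $\dim[V,s_0]=2$. For the same reason $H_0$ contains $\la s_0\ra\times\Omega^{-\varepsilon}_{2n-2}(2)$. Every element of order $3$ stabilises a non-degenerate $2$-space of minus type, and so is conjugate into this subgroup. This contradicts (\ref{three}).

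$S=E_6(2)$, ${}^2E_6(2)$ or $F_4(2)$. No centraliser of an element of order $3$ has a component $\Alt_5$ or $\Alt_6$ \cite[Table 4.7.3A]{GLS}. So $3\nmid|H_0|$ by \ref{sylow}(2) and (\ref{three}), and $L\cong\Alt_5$. But $C_S(t)$ has a component $\PSU_4(2)$, $\Alt_8$ or $\Alt_6$. By \ref{local}(2) this forces $3$ to divide $|H_0|$.
\end{bew}

\noindent{\bf Proof of Theorem~\ref{folder}.}
Let $\pi$ be the set of odd primes dividing $|H_0|$. It is not empty. By \ref{nocomp} and \ref{sylow}(2), $H_0$ contains a Sylow $r$-subgroup of $S$ for each $r\in\pi$. So $3\notin\pi$ by (\ref{three}). Let $h\in H_0$ have order $r\in\pi$. Then $C_S(h)$ is a $3'$-group by \ref{nocomp}. By \ref{even}(1),
\begin{equation}\label{regular}
\mbox{$C_\bS(h)^\circ$ is a torus, and $C_S(h)$ is a subgroup of $H_0$ of odd order.}
\end{equation}

The Sylow $r$-subgroups of $S$ are cyclic. For let $E\le H_0$ be elementary abelian of order $r^2$. If $E$ lies in a torus, then a root has a non-trivial kernel on $E$, against (\ref{regular}). Otherwise the centralisers in $\bS$ of the non-trivial elements of $E$ are disconnected. As $r\ge5$, this means that $S=\PSL_n^\varepsilon(q)$ and $r\mid(n,q-\varepsilon)$. Then the element ${\rm diag}(\zeta,\zeta^{-1},1,\dots,1)$ of order $r$ violates (\ref{regular}).

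Parabolic subgroups of $S$ have odd index, so $O_2(H_0)=1$ by \ref{lie}(1) and \ref{basic}(5). Suppose that also $O(H_0)=1$. Then $H_0$ is a $3'$-group whose socle is a product of Suzuki groups. By (\ref{regular}), $H_0=\Sz(2^k)$ for some $k$. Again by (\ref{regular}), its three classes of maximal tori give three components of the prime graph of $S$ which do not contain $2$. By \ref{even}(4), $S$ is $\PSL_3(4)$, ${}^2E_6(2)$ or $E_8(q)$. The first group contains no simple Suzuki group. The other two have elements of order $10$, although $5\in\pi$. Thus $O(H_0)\ne1$.

So $\oH$ has a normal subgroup $A\le H_0$ of prime order $r\in\pi$. As $W_A$ is a $2$-group, Proposition~\ref{over} gives $\oH=N_{\oG}(A)$. For each prime in $\pi$, a Sylow subgroup $P$ of $\oH$ is a Sylow subgroup of $\oG$. It lies in $\oG'$, since $\oG$ is generated by involutions. By \ref{basic}(2) and the focal subgroup theorem, $P\le\oH'\le C_{\oG}(A)$. Hence $H_0/C_S(A)$ is a cyclic $2$-group. It is non-trivial by Burnside's transfer theorem.

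Let $z\in H_0$ be an involution. By (\ref{regular}), Lemma~\ref{inv} applies, so $C_S(z)$ is a $2$-group. Now \ref{even}(2) leaves three cases.
\begin{itemize}
\item $S=\Sp_4(q)$ with $q$ a square. By \ref{even}(3) and \ref{sylow}(1), the prime divisors of $q+1$ lie in $\pi$. But their Sylow subgroups are not cyclic.
\item $S=\PSL_3(4)$. As $3\notin\pi$, we have $|H_0|=10$, and so $|\oL|\ge|S:H_0|=2016$. But $\Aut(S)$ has only $315+280+360+1008=1963$ involutions.
\item $S=\PSL_2(q)$ with $q\ge8$. Here $|H_0|=2(q\pm1)$. All involutions of $S$ are conjugate to $z$. By (\ref{fpf}), the involutions in $\oL$ are therefore field automorphisms. So $q=q_0^2\ge16$ and $q(q-1)/2\le|\oL|\le1+q_0(q+1)$, which is false.
\end{itemize}
So there is no counterexample.\hfill$\Box$

\section{The finite Bruck loops}

\begin{lemma}\label{fstar}
In the situation of Theorem~\ref{folder} we have $F^\ast(G)=O_2(G)$.
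\end{lemma}

\begin{bew}
Clearly $O(G)=1$. Suppose that $L$ is a component of $G$, say with $\ov L=D_1'$, and put $q=q_1$. Then $L$ is normal in $G$, and it is isomorphic to $\PSL_2(q)$ or $\SL_2(q)$.

Choose $l\in L$ with $\ov l\notin B_1$, and $h\in H$ such that $\lambda=hl\in\Lambda$. The components of $\ov\lambda$ in $D_j$ for $j\ne1$ lie in $B_j$, so they are trivial. Thus $\ov\lambda\in\cC(q)\subseteq D_1$ and $\ov h\in B_1\setminus D_1'$. As $q-1$ is a power of $2$, $\ov h$ has order $q-1$. Moreover $h^2\in L$, because $hL=\lambda L$. Also $H\cap L$ contains a Sylow $p$-subgroup of $L$, for the prime $p$ dividing $q$. So $H\cap L$ maps onto a Borel subgroup of $\ov L$. It has even order, so it contains $Z(L)$.

By \ref{pgl}(1) there is $g\in L$ such that $\ov{\lambda\lambda^g}$ is an involution. This involution lies in a Borel subgroup of $\ov L$. Hence $\lambda\lambda^g\in L$ fixes a point of $\Omega$. So $\lambda=\lambda^g$, a contradiction.
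\end{bew}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $(G,H,K)$ be as in (c). By Lemma~\ref{tau}, $(G^+,H^+,\tau K)$ is an involution folder and $O_2(G^+)=O_2(G)\la\tau\ra$. So (c) follows from Theorem~\ref{folder} and Lemma~\ref{fstar}.

Now let $(G,H,K)$ be the Baer envelope of $X$. In the notation of Lemma~\ref{akp} put $G_i=\la K_i\ra$. Then $G=G_1G_2$ is a central product, and $V=G_1\cap G_2$ is a central subgroup of odd order. Each element of $K$ is uniquely a product $k_1k_2$ with $k_i\in K_i$. Conversely $k_1k_2=k_1^{1/2}k_2k_1^{1/2}\in K$. Thus $|K|=|K_1||K_2|$.

Each $k\in K$ generates a semiregular group. As $|HG_1:H|$ is odd, it follows that $K\cap HG_1=K_1$. Hence $|HG_1:H|=|K_1|$ and $|G:HG_1|=|K_2|$. The image of $\tau K$ in $G^+/G_1$ has at most $|K_2|$ elements, so it is a transversal to the image of $H^+$. As in Lemma~\ref{tau}, the image of $\tau$ lies in $O_2(G^+/G_1)$. So Theorem~\ref{folder} and Lemma~\ref{fstar} apply to $G^+/G_1$.

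Since $G/G_1\cong G_2/V$, the group $G_2/O_2(G_2)$ is a central extension by $V$ of a product of groups $\PGL_2(q_i)$. By Lemma~\ref{schur}, $V=1$. So $G=G_1\times G_2$, and $O(G_2)=1$ by Lemma~\ref{fstar}. Therefore $G_1=O(G)$ and $G_2=O^{2'}(G)$, which is (b).

Finally, let $g\in C_{G_1}(\tau)$ and write $g=hk$. Then $k\in K_1$ and $k=k^{-1}$, so $g\in H$. As $\tau$ centralises $H$, the projection of $H$ to $G_1$ thus lies in $H$. Hence $H=(H\cap G_1)\times(H\cap G_2)$. So $(G,H,K)$ is the direct product of the envelopes $(G_i,H\cap G_i,K_i)$, and their loops are the factors $Y$ and $Z$ of (a).\hfill$\Box$

\end{document}
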